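\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hrho}{\widehat{\varrho}}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Conditions for Scaling Limits of Processes\\ with Fast Mean Reversion}
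\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study integral functionals of It\^o processes that are pulled towards the origin at a large nonlinear rate. Cay\'e, Herdegen and Muhle-Karbe proved that such functionals converge in $\cS^p$ to their stationary averages in dimension one, for continuous coefficients and mean reversion of at least linear growth, under exponential moment conditions. We prove this convergence in every dimension, for measurable coefficients and mean reversion of any order $|y|^q$ with $q>-1$. The only moment condition is that one explicit random variable lies in $L^p$. This variable contains three corrections to the natural bound for the limit, and we show that each of them is needed, with optimal exponents. For convergence in probability, we also find the sharp constant at the borderline $q=-1$.
\end{abstract}

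\section{Introduction and Main Results}

\paragraph{Motivation}
An investor who faces price impact trades towards the frictionless optimal portfolio at a finite rate. If the trading cost is small and not quadratic, the gap between the two positions has fast, nonlinear mean reversion \cite{GW,CHM2,BCE}. The cost of trading and the loss from being off target are time integrals of functions of this gap, and one needs their limits in expectation.

Cay\'e, Herdegen and Muhle-Karbe \cite{CHM} obtained such limits without any Markov or semimartingale structure of the coefficients. Their process is scalar, the coefficients are continuous, the test function is even, and the mean reversion is odd, monotone and of at least linear growth. Their main theorem, on convergence in $\cS^p$, also requires a Novikov-type condition, a second exponential moment and six polynomial moments. In the linear case it requires a deterministic lower bound on the speed of mean reversion. For sublinear growth they treat constant volatility and convergence at fixed times, and leave open both random volatility and uniform convergence \cite[Remarks~1.5(ii) and~4.5]{CHM}.

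The other closely related work is by Cai, Rosenbaum and Tankov \cite{CRT}, who prove convergence in probability for multidimensional feedback strategies with continuous data under abstract admissibility conditions. Nutz and Voss \cite{NV} bound the optimal cost of quadratic tracking for rough targets. For Markovian slow--fast systems there is a large theory, which allows weak recurrence, feedback from the fast to the slow variable and, for regular coefficients, rates of convergence; see \cite{PV,RX,XZ}. It rests on Poisson equations and their regularity in the slow variable, and does not apply to general adapted coefficients.

In this paper we settle both questions left open in \cite{CHM}, remove the exponential moments and the structural restrictions just listed, and determine how much integrability has to take their place.

\paragraph{Setting}
We work on a filtered probability space with the usual conditions, carrying a $d$-dimensional Brownian motion $W$. For $\eps\in(0,1]$, let $X^\eps$ be any continuous adapted solution of\footnote{There is a unique strong solution if, in addition to Assumption~\ref{ass:basic}, $a_t$ is continuous and either monotone or locally Lipschitz with constants integrable in time \cite[Theorem~3.1.1]{PR}.}
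\begin{equation}\label{eq:SDE}
dX^\eps_t=\Big(b_t-\frac1\eps\, a_t\Big(\frac{X^\eps_t}{\eps}\Big)\Big)dt+\sqrt{c_t}\,dW_t,\qquad X^\eps_0=x^\eps_0\in\bR^d,\quad t\in[0,T].
\end{equation}
We write $Y^\eps=X^\eps/\eps$ and suppose that $y_0:=\sup_\eps|x_0^\eps|/\eps<\infty$. A random field $(\omega,t,y)\mapsto F_t(y)$ is called \emph{regular} if it is measurable for the product of the progressive and Borel $\sigma$-fields and, for each $(\omega,t)$, continuous at Lebesgue-almost every $y$. The following assumption is in force throughout.

\begin{assumption}\label{ass:basic}
The processes $b$ and $c$ are progressive, $c$ is symmetric and positive definite, and $a$ is regular. Almost surely,
\[
\int_0^T\Big(\tr c_t+b_t^\top c_t^{-1}b_t+\sup_{|y|\le n}|a_t(y)|\Big)dt<\infty\quad\text{for all }n,
\]
and, for all $t$,
\begin{equation}\label{eq:recurrence}
y\cdot a_t(y)\ge0\quad\text{for all }y,\qquad \liminf_{|y|\to\infty}2y\cdot a_t(y)>\tr c_t .
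\end{equation}
\end{assumption}

Consider the frozen generator $\cL_t\phi=\frac12\tr(c_t\nabla^2\phi)-a_t\cdot\nabla\phi$. For almost every $(\omega,t)$, its drift is locally bounded and $\cL_t|y|^2$ is below a negative constant outside a ball. By Khasminskii's theorem in the form of \cite[Corollary~2.4.2 and Theorem~4.1.6]{BKRS}, there is then exactly one probability measure $\mu_t$ with $\mu_t(\cL_t\phi)=0$ for all $\phi\in C_c^\infty(\bR^d)$, and it has a density.\footnote{The map $(\omega,t)\mapsto\mu_t$ has a measurable graph, so it is measurable for the $\bP\otimes dt$-completion of the progressive $\sigma$-field by the projection theorem.} For a real-valued regular field $F$, we ask when
\begin{equation}\label{eq:limit}
\int_0^\cdot F_t(Y^\eps_t)\,dt\longrightarrow\int_0^\cdot\mu_t(F_t)\,dt\qquad\text{as }\eps\to0 .
\end{equation}
Here and below $p\in[1,\infty)$. Convergence in $\cS^p$ means that the supremum norm of the limit is in $L^p$ and that of the difference tends to zero in $L^p$.

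The model of \cite{CHM} is the case
\begin{equation}\label{eq:CHM}
d=1,\qquad a_t(y)=c_tL_t\,g(M_ty),\qquad F_t(y)=H_tf(K_ty),
\end{equation}
with continuous adapted $b,c,L,M,H,K$ and $c,L,M>0$. There, $\mu_t$ has density proportional to $\exp(-2\frac{L_t}{M_t}G(M_ty))$, where $G(x)=\int_0^xg$.

\paragraph{Results}
For test functions that are bounded in $y$, nothing more is needed.

\begin{theorem}\label{thm:bounded}
Let $F$ be regular with $|F_t(y)|\le h^0_t$, where $\int_0^Th^0_t\,dt<\infty$ a.s. Then \eqref{eq:limit} holds uniformly in probability. It holds in $\cS^p$ if $\int_0^Th^0_t\,dt\in L^p$.
\end{theorem}

For unbounded test functions we have to quantify the mean reversion.

\begin{assumption}\label{ass:growth}
There are $q>-1$ and finite progressive processes $R\ge1$ and $v\ge\tr c$, with $\int_0^Tv_t\,dt<\infty$ a.s., such that
\[
y\cdot a_t(y)\ge v_t\Big(\frac{|y|}{R_t}\Big)^{1+q}\qquad\text{for }|y|>R_t .
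\]
\end{assumption}

The basic choice is $v=\tr c$, for which $R_t$ bounds the width of $\mu_t$. We set $A_t=\int_0^t|b_s|^2/v_s\,ds$, which is finite by Assumption~\ref{ass:basic}, and define the \emph{maximal median} of $R$ by $\hR_0=R_0$ and
\begin{equation}\label{eq:median}
\hR_t=\inf\Big\{x>0:\ \int_s^tv_u\one_{\{R_u>x\}}\,du\le\frac12\int_s^tv_u\,du\ \text{ for all }s\in[0,t]\Big\},\qquad t>0.
\end{equation}
This process is at most the running supremum of $R$. It can be much smaller, since $\int_0^Tv_t\hR_t^r\,dt\le2\int_0^Tv_tR_t^r\,dt$ for every $r\ge0$ (Lemma~\ref{lem:median}). Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass:growth} holds. Let $r\ge0$ and let $F$ be regular with
\begin{equation}\label{eq:F}
|F_t(y)|\le h^0_t+h_t|y|^r,\qquad h_t=\xi_tv_te^{D_t},
\end{equation}
where $h^0,D\ge0$ are progressive and $\xi\ge0$ is adapted, right-continuous and nonincreasing. Put
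\[
\Xi=\int_0^T\Big(h^0_t+h_t\,\hR_t^{\,r}\,(1+A_t+D_t)^{\gamma}\Big)dt,\qquad\gamma=\frac r{1+q}.
\]
If $\Xi<\infty$ a.s., then \eqref{eq:limit} holds uniformly in probability. If $\Xi\in L^p$, then it holds in $\cS^p$.
\end{theorem}

The form of $h$ is no restriction: any weight $h$ is dominated by $ve^D$ with $D=\log^+(h/v)$. If $h$ and $v$ are positive and continuous, one can also take $\xi_t=\min_{s\le t}h_s/v_s$. Then $D$ is the height of $\log(h/v)$ above its running minimum.

The natural bound for the limit in \eqref{eq:limit} is $\int_0^T(h^0_t+h_tR_t^r)\,dt$, and $\Xi$ differs from it in three ways. The term $A$ appears because the drift $b$ can move $Y^\eps$ by $RA^{1/(1+q)}$. The term $D$ appears because an adapted weight can single out the rare times at which $Y^\eps$ is large. Finally, $\hR$ replaces $R$ because $Y^\eps$ needs time to return after the mean reversion has strengthened. One might hope that convergence in $\cS^p$ holds whenever the limit lies in $\cS^p$. The next result shows that this is false, that all three corrections are needed, and that the exponent $\gamma$ is optimal for both $A$ and $D$.

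\begin{theorem}\label{thm:sharp}
Fix $q>-1$, $r>0$, $p\ge1$ and a nondecreasing function $\theta:\bR_+\to[1,\infty)$ with $\theta(x)=o(x^\gamma)$ as $x\to\infty$. Let $\Xi'$ be any one of
\[
\text{\rm(a)}\ \int_0^Th\hR^r\big(\theta(A)+D^\gamma\big)dt,\quad
\text{\rm(b)}\ \int_0^Th\hR^r\big(A^\gamma+\theta(D)\big)dt,\quad
\text{\rm(c)}\ \int_0^ThR^r(1+A+D)^\gamma dt.
\]
Then there is a model of the form \eqref{eq:CHM} that satisfies Assumptions~\ref{ass:basic} and~\ref{ass:growth}, with $c=v=\xi=1$ and $F_t(y)=h_t|y|^r$, such that $\Xi'$ and $\int_0^T\mu_t(F_t)\,dt$ belong to $L^p$ but
\[
\limsup_{\eps\to0}\Big\|\int_0^TF_t(Y^\eps_t)\,dt\Big\|_p=\infty .
\]
\end{theorem}

For the model of \cite{CHM}, Theorem~\ref{thm:main} gives the following. Since $q=0$ is always admissible in this statement, no growth condition on $g$ remains.

\begin{corollary}\label{cor:CHM}
In the model \eqref{eq:CHM}, let $g$ be odd, nondecreasing and not identically zero, and let $q\ge0$ satisfy $\liminf_{x\to\infty}g(x)/x^q>0$. Let $f$ be Borel and almost everywhere continuous, with $|f(x)|\le C_f(1+|x|^r)$.
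\begin{enumerate}
\item[\rm(i)] The limit \eqref{eq:limit} holds uniformly in probability.
\item[\rm(ii)] It holds in $\cS^p$ if $\int_0^T|H_t|\,dt\in L^p$ and, for some $p_1,p_2,p_3>0$ with $\frac1{p_1}+\frac1{p_2}+\frac1{p_3}<\frac1p$,
\begin{gather*}
|H||K|^r\in L^{p_1}(\bP\otimes dt),\qquad \sup_{t\le T}(L_t\wedge c_tL_t\wedge M_t)^{-r}\in L^{p_2},\\
\Big(\int_0^T\frac{b_t^2}{c_t}\,dt+\log^+\sup_{t\le T}c_t\Big)^{r/(1+q)}\in L^{p_3}.
\end{gather*}
\item[\rm(iii)] Suppose that $F_t(y)=c_t(1+|y|^r)$ and that $\int_0^Tb_t^2/c_t\,dt$ is bounded. Then \eqref{eq:limit} holds in $\cS^p$ if and only if $\int_0^T\mu_t(F_t)\,dt\in L^p$.
\end{enumerate}
\end{corollary}

\begin{remark}
(i) The corollary contains Theorems~1.2 and~1.4 of \cite{CHM}. Indeed, Assumptions~1 and~2 there imply the hypotheses of part (ii) with $p_1=2p$, $p_2=4p$ and every finite $p_3$. For $p_2$, note that they give moments of order $8pr$ for $\sup c$ and $\sup(cL\wedge M)^{-1}$, and write $1/L=c/(cL)$.

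(ii) The sublinear condition of \cite[Remark~1.5(ii)]{CHM} gives Assumption~\ref{ass:growth} with $q=0$, $v=c$ and constant $R$. Theorem~\ref{thm:main} then applies with $h=1+C_f|H||K|^r$ and $\xi_t=1/\max_{s\le t}c_s$, for which $D\le\log h+2\sup|\log c|$. So the convergence is uniform in time, and a random volatility enters only through moments of its logarithm.
\end{remark}

Theorem~\ref{thm:main} does not extend to $q=-1$, where the size of a constant becomes decisive.

\begin{proposition}\label{prop:critical}
Let $r>0$. Replace the inequality in Assumption~\ref{ass:growth} by $2y\cdot a_t(y)\ge\kappa v_t$ for $|y|>R_t$, with a constant $\kappa>r+1$. If $F$ is regular, $|F_t(y)|\le h^0_t+v_t|y|^r$ with $h^0\ge0$ progressive, and $\int_0^T(h^0_t+v_tR_t^r)\,dt<\infty$ a.s., then \eqref{eq:limit} holds uniformly in probability.
\end{proposition}

The constants here and in \eqref{eq:recurrence} are sharp. For $d=1$, $c=v=R=1$ and $a(y)=\kappa y/(2(1\vee y^2))$, the speed measure has density proportional to $|y|^{-\kappa}$ for $|y|\ge1$. Its mass is infinite for $\kappa=1$, and its $r$-th moment is infinite for $\kappa=r+1$.

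\medskip
Section~\ref{sec:bounded} proves Theorem~\ref{thm:bounded}. Section~\ref{sec:main} contains the main new ingredient, a tail estimate obtained from a Lyapunov function with a moving radius, and deduces Theorem~\ref{thm:main}. The counterexamples are constructed in Section~\ref{sec:sharp}, and Section~\ref{sec:rest} proves Corollary~\ref{cor:CHM} and Proposition~\ref{prop:critical}. Appendix~\ref{app} collects two facts from real analysis.

\section{Proof of Theorem~\ref{thm:bounded}}\label{sec:bounded}

We use occupation measures, as do Kurtz \cite{Kurtz} and Cai, Rosenbaum and Tankov \cite{CRT}. Since \eqref{eq:recurrence} is not uniform in $(\omega,t)$, tightness is not available at the outset. We therefore take limits on $E=\bR^d\cup\{\infty\}$ and show afterwards that no mass is lost. It suffices to show that every sequence $\eps_n\to0$ has a subsequence along which \eqref{eq:limit} holds a.s.\ uniformly in time. The statement on $\cS^p$ then follows by dominated convergence. Write $X^n,Y^n$ for $X^{\eps_n},Y^{\eps_n}$.

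\paragraph{Step 1: Identification of the limit points.}
Let $\cD\subset C_c^\infty(\bR^d)$ be a countable set that contains a $C^2$-dense subset of $C_c^\infty(B_j)$ for every open ball $B_j=\{|y|<j\}$, $j\in\mathbb N$. For $\phi\in\cD$, It\^o's formula gives
\begin{equation}\label{eq:generator}
\int_0^t\cL_s\phi(Y^n_s)\,ds=\eps_n^2\big(\phi(Y^n_t)-\phi(Y^n_0)\big)-\eps_n\int_0^t\nabla\phi(Y^n_s)\cdot(b_s\,ds+\sqrt{c_s}\,dW_s).
\end{equation}
As $\int_0^T(|b_t|+\tr c_t)\,dt<\infty$, this tends to zero uniformly in probability. After passing to a subsequence, it does so a.s.\ for all $\phi\in\cD$. Fix such an $\omega$, and let $(\nu_t)$ be a Young limit of a further subsequence of $(Y^n(\omega))$, in the sense of Lemma~\ref{lem:young}. Let $\nu^0_t$ be the restriction of $\nu_t$ to $\bR^d$.

We first show that $\nu^0_t$ has a density. Put $\bar a^j_t=\sup_{|y|\le j}|a_t(y)|$. On any time interval, we can pass to the limit in the second-order term of \eqref{eq:generator} and bound the first-order term using $\bar a^j$. By Lebesgue's differentiation theorem, for almost every $t$,
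\[
\big|\nu^0_t\big(\tr(c_t\nabla^2\phi)\big)\big|\le2\bar a^j_t\,\|\nabla\phi\|_\infty\qquad\text{for all }j\text{ and }\phi\in C_c^\infty(B_j).
\]
The Hahn--Banach and Riesz theorems give a finite vector measure $m$ on $\overline{B}_j$ with $\tr(c_t\nabla^2)\nu^0_t=\operatorname{div}m$ in $B_j$. Let $\Phi$ be the fundamental solution of the constant-coefficient operator $\tr(c_t\nabla^2)$. Its gradient is locally integrable, hence so is $\sum_i\partial_i\Phi*m_i$. By Weyl's lemma, $\nu^0_t$ differs from this function by a smooth function in $B_j$. Thus $\nu^0_t$ has a density.

It follows that $\cL_t\phi$ is continuous $\nu_t$-a.e.\ on $E$. Lemma~\ref{lem:young} and \eqref{eq:generator} now give $\nu^0_t(\cL_t\phi)=0$ for almost every $t$, first for $\phi\in\cD$ and then for all $\phi\in C_c^\infty(\bR^d)$. By the uniqueness of $\mu_t$,
\begin{equation}\label{eq:nu}
\nu_t=(1-\pi_t)\mu_t+\pi_t\delta_\infty\quad\text{for a.e. }t,\qquad\text{where }\pi_t=\nu_t(\{\infty\}).
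\end{equation}

\paragraph{Step 2: No mass at infinity.}
Let $\psi_t(y)=2y\cdot a_t(y)-\tr c_t$. By \eqref{eq:recurrence}, $\psi_t\ge-\tr c_t$ and $\psi_t(\infty):=\liminf_{|y|\to\infty}\psi_t(y)\in(0,\infty]$. We claim that $\mu_t(\psi_t)=0$. Take a smooth concave $\zeta$ on $\bR_+$ with $\zeta'=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. For $\phi_j(y)=j\zeta(|y|^2/j)$ we have
\[
\cL_t\phi_j(y)=-\zeta'(|y|^2/j)\,\psi_t(y)+2\zeta''(|y|^2/j)\,y^\top c_ty/j .
\]
The last term is bounded by a constant times $\one_{\{|y|^2\ge j\}}\tr c_t$, and $\zeta'(|y|^2/j)\uparrow1$. The claim follows from $\mu_t(\cL_t\phi_j)=0$ and monotone convergence.

By Lemma~\ref{lem:young} and \eqref{eq:nu}, along any subsequence with Young limit $\nu$,
\begin{equation}\label{eq:fatou}
\liminf_n\int_0^t\psi_s(Y^n_s)\,ds\ge\int_0^t\pi_s\psi_s(\infty)\,ds\ge0,\qquad t\in[0,T].
\end{equation}
Every subsequence has a further one with a Young limit, so the lower limit is nonnegative along the whole sequence. This holds uniformly in $t$, as one sees by using $\psi\ge-\tr c$ between the points of a fine grid. Now It\^o's formula gives
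\begin{equation}\label{eq:energy}
N^n_t:=2\int_0^tX^n_s\cdot(b_s\,ds+\sqrt{c_s}\,dW_s)=|X^n_t|^2-|X^n_0|^2+\int_0^t\psi_s(Y^n_s)\,ds .
\end{equation}
Hence $\inf_{t\le T}N^n_t\to0$ a.s.

Let $Z>0$ be the stochastic exponential of $-\int_0^\cdot(c_t^{-1/2}b_t)\cdot dW_t$. For $\delta>0$, let $\tau$ be the first time at which $N^n=-\delta$. Then $Z(\delta+N^n_{\cdot\wedge\tau})$ is a nonnegative local martingale starting at $\delta$. By Markov's inequality, for every $\eta>0$,
\[
\bP[N^n_T>\eta]\le\bP\Big[\inf_{t\le T}N^n_t\le-\delta\Big]+\sqrt\delta+\bP\big[\eta Z_T\le\sqrt\delta\,\big].
\]
Letting $n\to\infty$ and then $\delta\to0$ shows that $N^n_T\to0$ in probability. Pass to a deterministic subsequence along which this holds a.s. Then \eqref{eq:energy} gives $\limsup_n\int_0^T\psi_s(Y^n_s)\,ds\le0$, and \eqref{eq:fatou} forces $\pi=0$ a.e.\ for every Young limit.

\paragraph{Step 3: Conclusion.}
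Along this subsequence, for almost every $\omega$, the only Young limit is $(\mu_t)$. It charges neither $\infty$ nor the discontinuities of $F_t$. Lemma~\ref{lem:young} gives \eqref{eq:limit} at every time. The bound $|F|\le h^0$ makes the integrals equicontinuous, so the convergence is uniform. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{A tail estimate}

Polynomial Lyapunov functions are a classical tool for weakly recurrent diffusions; see, e.g., \cite{Ver}. The difficulty here is that the radius beyond which the drift is strong is an arbitrary progressive process, so it cannot be inserted into It\^o's formula. We replace it by a radius that follows it at limited speed. While this radius lags behind, its growth supplies the negative drift that the mean reversion does not. The drift $b$ is absorbed by the factor $e^{-A}$, so that no change of measure is needed.

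\begin{proposition}\label{prop:tail}
For $p\ge1$ and $r\ge0$ there are constants $\Lambda,C\ge1$, depending only on $p$ and $r$, with the following property. Let $k\ge3+r$, and let $\varrho\ge1\vee y_0$ be a finite progressive process such that
\[
y\cdot a_t(y)\ge\Lambda kv_t\qquad\text{for }|y|>\varrho_t .
\]
Let $\hrho$ be its maximal median, let $\xi$ be as in Theorem~\ref{thm:main}, and put $w=\xi e^{-A}$. Then, for every $\eps$,
\begin{equation}\label{eq:tail}
\Big\|\int_0^Tw_tv_t|Y^\eps_t|^r\one_{\{|Y^\eps_t|\ge3\hrho_t\}}\,dt\Big\|_p\le C\,2^{-k}\,\Big\|\int_0^Tw_tv_t\hrho_t^{\,r}\,dt\Big\|_p .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite. Write $Y=Y^\eps$ and $\lambda=\Lambda k/2$. The constant $\Lambda$ is chosen in Step~4.

\medskip\noindent\textbf{Step 1: The moving radius.}
Let $\chi(x)=(x\wedge1)\vee(-1)$, and let $S$ solve the pathwise equation
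\[
\eps^2\dot S_t=\lambda v_t\,\chi(\varrho_t^2+1-S_t),\qquad S_0=1\vee y_0^2 .
\]
The right-hand side is Lipschitz in $S$ with an integrable constant, so $S$ is well defined, absolutely continuous and adapted. Since $\varrho^2\ge S_0$, we have $S\ge S_0$. We claim that
\begin{equation}\label{eq:S}
S_t\le\hrho_t^{\,2}+2\le3\hrho_t^{\,2}.
\end{equation}
Otherwise $S_t>x^2+2$ for some $x>\hrho_t$. As $S_0<x^2$, there is a last time $s<t$ with $S_s=x^2+2$. On $[s,t]$, the factor $\chi$ equals $-1$ whenever $\varrho\le x$. By \eqref{eq:median},
\[
\eps^2(S_t-S_s)\le\lambda\int_s^tv_u\big(\one_{\{\varrho_u>x\}}-\one_{\{\varrho_u\le x\}}\big)du\le0,
\]
which is a contradiction.

\medskip\noindent\textbf{Step 2: The Lyapunov function.}
Put $\alpha=1+r/2\le k$. We use a truncated power of the kind familiar from Moser's iteration:
\[
\varphi(z)=\begin{cases}((z-1)^+)^k,&z\le2,\\[2pt] \big(1+\frac k\alpha(z-2)\big)^\alpha,&z\ge2.\end{cases}
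\]
This function is convex and $C^1$, with a locally Lipschitz derivative. For $z>1$,
\begin{equation}\label{eq:phi}
\varphi''\le\frac{(\varphi')^2}{\varphi},\qquad -2\varphi'\le\alpha\varphi-z\varphi'\le-\varphi',\qquad \frac{z(\varphi')^2}{\varphi}\le3k\varphi'+6k^22^{-k},
\end{equation}
with either one-sided value of $\varphi''$ at $z=2$. The first inequality holds because each piece is a power of an affine function. The second holds because $z-\alpha\varphi/\varphi'=1+(1-\alpha/k)((z\wedge2)-1)$. For the third, $\varphi'/\varphi\le k/(z-1)$ gives $z\varphi'/\varphi\le3k$ for $z\ge3/2$, while for $z\le3/2$ the left-hand side equals $zk^2(z-1)^{k-2}\le6k^22^{-k}$. Moreover,
\begin{equation}\label{eq:philower}
\varphi'(z)\ge k(z/2)^{r/2}\qquad\text{for }z\ge2.
\end{equation}
With $U=|Y|^2$ and $Z=U/S$, define
\[
V=S^\alpha\varphi(Z),\qquad J=S^{r/2}\varphi'(Z),\qquad I=S^{r/2}\,\frac{Z\varphi'(Z)^2}{\varphi(Z)}\,\one_{\{Z>1\}} .
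\]
Then $V_0=0$. Viewing $V$ as a function of $(U,S)$, we have $\partial_UV=J$, and \eqref{eq:phi} gives
\begin{equation}\label{eq:V}
UJ^2=VI,\qquad 0\le U\partial_U^2V\le I,\qquad -2J\le\partial_SV\le-J,\qquad I\le3kJ+6k^22^{-k}S^{r/2}.
\end{equation}

\medskip\noindent\textbf{Step 3: The drift.}
It\^o's formula applies to $\varphi(Z)$ because $\varphi'$ is absolutely continuous. Together with the product rule it gives
\begin{align*}
\eps^2dV={}&\Big(2\eps J\,Y\cdot b+J\tr c+2\,\partial_U^2V\,Y^\top cY\Big)dt\\
&+\Big(-2J\,Y\cdot a(Y)+\eps^2\dot S\,\partial_SV\Big)dt+2\eps J\,Y\cdot\sqrt c\,dW.
\end{align*}
By \eqref{eq:V}, $2\eps J\,Y\cdot b\le2\eps|b|\sqrt{VI}\le\eps^2V|b|^2/v+vI$. So the first bracket is at most $\eps^2V|b|^2/v+vJ+3vI$.

The second bracket is at most $-\lambda vJ$. Indeed, it vanishes together with $J$ if $U\le S$, so let $U>S$. If $S\le\varrho^2$, then $\eps^2\dot S=\lambda v$, and the bound follows from $\partial_SV\le-J$ and $Y\cdot a(Y)\ge0$. If $S>\varrho^2$, then $|Y|>\varrho$, so $Y\cdot a(Y)\ge2\lambda v$ and the bracket is at most $-4\lambda vJ+2\lambda vJ$.

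Now set
\[
\cV=\eps^2wV,\qquad\cJ=k\int_0^\cdot wvJ\,dt,\qquad\cE=k^22^{-k}\int_0^\cdot wvS^{r/2}dt,\qquad N=2\eps\int_0^\cdot wJ\,Y\cdot\sqrt c\,dW .
\]
Since $dw\le-w\,dA$, these bounds and \eqref{eq:V} yield
\begin{equation}\label{eq:key}
\cV_t+\Big(\frac\Lambda2-10\Big)\cJ_t\le18\,\cE_t+N_t,\qquad
\langle N\rangle_t\le4\int_0^t\cV\,wvI\,ds\le24\,\cV^*_t(\cJ_t+\cE_t),
\end{equation}
where the star denotes the running supremum of the absolute value.

\medskip\noindent\textbf{Step 4: Moments.}
Let $\tau$ be the minimum of $T$ and the first time at which $|N|=n$. By \eqref{eq:S}, $\cE_T\in L^p$. For $\Lambda>20$, \eqref{eq:key} then shows that $\cV^*_\tau,\cJ_\tau\in L^p$. The Burkholder--Davis--Gundy and Young inequalities give a constant $C_p$, depending only on $p$, such that
\[
\|N^*_\tau\|_p\le\tfrac14\|\cV^*_\tau\|_p+C_p\big(\|\cJ_\tau\|_p+\|\cE_T\|_p\big).
\]
Each of the two nonnegative terms on the left of the first inequality in \eqref{eq:key} is at most $18\,\cE_t+N_t$. Therefore
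\[
\|\cV^*_\tau\|_p+\Big(\frac\Lambda2-10\Big)\|\cJ_\tau\|_p\le\tfrac12\|\cV^*_\tau\|_p+2C_p\|\cJ_\tau\|_p+(36+2C_p)\|\cE_T\|_p .
\]
Choose $\Lambda=22+4C_p$ and let $n\to\infty$ to obtain $\|\cJ_T\|_p\le(36+2C_p)\|\cE_T\|_p$. On $\{|Y|\ge3\hrho\}$ we have $Z\ge2$ by \eqref{eq:S}, and hence $J\ge k2^{-r/2}|Y|^r$ by \eqref{eq:philower}. Using \eqref{eq:S} once more in $\cE_T$ and dividing by $k^2$ gives \eqref{eq:tail}.
\end{proof}

\subsection{Reduction to bounded test functions}\label{sec:reduction}

Suppose first that $\Xi\in L^p$. Let $C_1=\Lambda^{1/(1+q)}\vee y_0$. By Assumption~\ref{ass:growth}, Proposition~\ref{prop:tail} applies for every integer $k\ge3+r$ to
\[
\varrho^k=C_1k^{1/(1+q)}R,\qquad\text{with maximal median}\quad\hrho^{\,k}=C_1k^{1/(1+q)}\hR .
\]
Put $\Gamma=3C_1\hR\,(1+A+D)^{1/(1+q)}$, and let $m^{1+q}\ge4+r$. At a time when $|Y^\eps|>m\Gamma$, let $k$ be the integer part of $(|Y^\eps|/(3C_1\hR))^{1+q}$. Then $|Y^\eps|\ge3\hrho^{\,k}$ and $k\ge(m^{1+q}-1)(1+A+D)$. In particular $A+D\le k/3$, so $h=wve^{A+D}\le wve^{k/3}$. Thus
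\[
h|Y^\eps|^r\one_{\{|Y^\eps|>m\Gamma\}}\le\sum_{k\ge m^{1+q}-1}e^{k/3}\,wv|Y^\eps|^r\one_{\{|Y^\eps|\ge3\hrho^{\,k}\}} .
\]
Since $wv\le h$, Proposition~\ref{prop:tail} gives
\begin{equation}\label{eq:UI}
\sup_\eps\Big\|\int_0^Th_t|Y^\eps_t|^r\one_{\{|Y^\eps_t|>m\Gamma_t\}}dt\Big\|_p\le\delta_m:=CC_1^r\|\Xi\|_p\sum_{k\ge m^{1+q}-1}k^\gamma\Big(\frac{e^{1/3}}2\Big)^k .
\end{equation}
As $e^{1/3}<2$, we have $\delta_m\to0$ for $m\to\infty$. Applying Theorem~\ref{thm:bounded} to the regular fields $h_t(|y|^r\wedge j)\one_{\{|y|>m\Gamma_t\}}$ and letting $j\to\infty$, we also get
\begin{equation}\label{eq:UIlimit}
\Big\|\int_0^Th_t\,\mu_t\big(|y|^r\one_{\{|y|>m\Gamma_t\}}\big)dt\Big\|_p\le\delta_m .
\end{equation}

Let $F^m$ be $F$ truncated at the levels $\pm(h^0+h(m\Gamma)^r)$. It is regular, and the time integral of its bound is at most a constant times $\Xi$. By Theorem~\ref{thm:bounded}, \eqref{eq:limit} holds in $\cS^p$ for $F^m$. Moreover, $|F_t(y)-F^m_t(y)|\le h_t|y|^r\one_{\{|y|>m\Gamma_t\}}$. Hence $\int_0^T\mu_t(|F_t|)\,dt\in L^p$, and \eqref{eq:UI} and \eqref{eq:UIlimit} give
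\[
\limsup_{\eps\to0}\Big\|\sup_{t\le T}\Big|\int_0^t\big(F_s(Y^\eps_s)-\mu_s(F_s)\big)ds\Big|\,\Big\|_p\le2\delta_m .
\]
Letting $m\to\infty$ proves convergence in $\cS^p$.

If only $\Xi<\infty$ a.s., let $\tau_n$ be the first time at which the running integral defining $\Xi$ reaches $n$, with $\inf\emptyset=\infty$. The case just proved applies after $F$, $h^0$ and $\xi$ are multiplied by $\one_{[0,\tau_n)}$. Since $\bP[\tau_n=\infty]\to1$, convergence uniformly in probability follows. \qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

All models in this section have $d=T=1$, $x^\eps_0=0$, $c=v=\xi=1$, $h=e^D\ge1$ and
\[
a_t(y)=L_tg(L_ty),\qquad g(y)=y(1+y^2)^{(q-1)/2},\qquad 0<L\le1,
\]
with continuous adapted $b,L,h$. Since $yg(y)\ge\frac12|y|^{1+q}$ for $|y|\ge1$, Assumption~\ref{ass:growth} holds with $R=2^{1/(1+q)}/L$. By scaling, $\mu_t(F_t)$ is a fixed multiple of $h_tR_t^r$. In all three cases $\Xi'\ge\int_0^1hR^r\,dt\ge1$, so the limit is in $L^p$ whenever $\Xi'$ is. Write $I^\eps=\int_0^1h_t|Y^\eps_t|^r\,dt$. Below, $C$ denotes constants that do not depend on $n$.

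\paragraph{Step 1: Mixing.}
It suffices to find, for all large $n$, a model on Wiener space and a number $\eps_n\le1/n$ such that
\begin{equation}\label{eq:ratio}
\|\Xi'_n\|_p<\infty\qquad\text{and}\qquad\|I_n^{\eps_n}\|_p\big/\|\Xi'_n\|_p\to\infty .
\end{equation}
Indeed, choose $n_j\uparrow\infty$ such that the ratio is at least $4^j$. At time $0$ and independently of $W$, select the model $n_j$ with probability $\kappa2^{-j}\|\Xi'_{n_j}\|_p^{-p}$, where $\kappa$ is the normalizing constant. In the mixed model, $\bE[(\Xi')^p]=\kappa$, whereas $\bE[(I^{\eps_{n_j}})^p]\ge\kappa2^{-j}4^{jp}\to\infty$.

\paragraph{Step 2: The weight in cases (a) and (b).}
Take $L=1$, so that $\hR$ is constant. Let $\zeta:\bR_+\to[0,1]$ be continuous, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. Once $b$ and $\eps_n$ are chosen, put
\[
O=\int_0^1\zeta(|Y^{\eps_n}_t|/n)\,dt,\qquad\lambda=1/\bE[O],\qquad h_t=1+\lambda\zeta(|Y^{\eps_n}_t|/n).
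\]
Then $D\le\log(1+\lambda)$. Since $\lambda\|O\|_p\ge1$,
\[
\|I_n^{\eps_n}\|_p\ge(n/4)^r\lambda\|O\|_p\ge\tfrac12(n/4)^r\Big\|\int_0^1h_t\,dt\Big\|_p .
\]
So \eqref{eq:ratio} holds if the bracket in $\Xi'$ has a deterministic bound that is $o(n^r)$.

\paragraph{Step 3: Case (b).}
Take $b=0$. The invariant law $\mu$ has density proportional to $\exp(-\frac2{1+q}(1+y^2)^{(1+q)/2})$. By Theorem~\ref{thm:bounded}, we can choose $\eps_n\le1/n$ so small that $\bE[O]\ge\frac12\mu(|y|\ge n/2)\ge e^{-Cn^{1+q}}$. Then $A^\gamma+\theta(D)\le\theta(Cn^{1+q})=o(n^r)$.

\paragraph{Step 4: Case (a).}
Take $\eps_n=1/n$ and $b_t=n\beta_{n^2t}$, with $\beta$ to be chosen. In the time $u=n^2t\in[0,n^2]$, the process $\widetilde Y_u=Y^{\eps_n}_{u/n^2}$ solves
\[
d\widetilde Y_u=\big(\beta_u-g(\widetilde Y_u)\big)du+dB_u,\qquad\text{and}\qquad A_1=\int_0^{n^2}\beta_u^2\,du,
\]
where $B_u=nW_{u/n^2}$ is a Brownian motion. Let $u_n=n^{1-q}=o(n^2)$ and
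\[
\ell(u)=\begin{cases}n^qu,&q\ge0,\\(1+u)^{1/(1-q)}-1,&q<0,\end{cases}\qquad\beta^0_u=\ell'(u)+g(\ell(u)+B_u).
\]
There is a constant $C_2$ such that, for large $n$, with probability at least $1/2$,
\begin{equation}\label{eq:good}
\max_{u\le2u_n}|B_u|\le n/4\qquad\text{and}\qquad\int_0^{2u_n}(\beta^0_u)^2du\le C_2n^{1+q}.
\end{equation}
Indeed, the first event has probability tending to one. For $q\ge0$, it implies $|\beta^0|\le Cn^q$ on $[0,2u_n]$, and hence the second bound. For $q<0$, we have $1/(1-q)>1/2$. For a Brownian motion on $\bR_+$, the law of the iterated logarithm therefore gives $\ell(u)+B_u\sim u^{1/(1-q)}$. Hence $|\beta^0_u|\le\vartheta(1+u)^{q/(1-q)}$, with a finite random variable $\vartheta$ whose law does not depend on $n$. The second bound follows because $\int_0^{2u_n}(1+u)^{2q/(1-q)}du\le Cn^{1+q}$.

Define the continuous adapted process
\[
\beta_u=\beta^0_u\,\min\Big\{1,\Big(C_2n^{1+q}+1-\int_0^u(\beta^0_s)^2ds\Big)^+\Big\}.
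\]
Then $A_1\le C_2n^{1+q}+1$. On the event \eqref{eq:good}, we have $\beta=\beta^0$ and hence $\widetilde Y=\ell+B$ on $[0,2u_n]$, so that $\widetilde Y\ge n/2$ on $[u_n,2u_n]$. Thus $\bE[O]\ge u_n/(2n^2)$, which gives $D\le C\log n$. Consequently $\theta(A)+D^\gamma\le\theta(Cn^{1+q})+(C\log n)^\gamma=o(n^r)$.

\paragraph{Step 5: Case (c).}
Take $b=0$, $\eps_n=1/n$ and $\delta=n^{-2-|q|}$. Let $L$ equal $1/n$ on $[0,\frac12]$ and $1$ on $[\frac12+\delta,1]$, and be affine in between. Let $h-1$ be a tent function on $[\frac12+\delta,\frac12+2\delta]$ with integral $n^r$. Then $D\le C\log n$ and $\Xi'_n\le Cn^r(\log n)^\gamma$.

On $[0,\frac12]$, the process $X=X^{\eps_n}$ solves $dX=-g(X)\,dt+dW$. So $X_{1/2}\in[2,3]$ with a positive probability that does not depend on $n$. Afterwards, its drift is bounded by $Cn^{1+|q|}=o(1/\delta)$ as long as $|X|\le4$. Hence $X$ stays in $[1,4]$ throughout $[\frac12,\frac12+2\delta]$ with a probability that is bounded away from zero. On this event $I_n^{\eps_n}\ge n^{2r}$, and \eqref{eq:ratio} follows. \qed

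\section{Proofs of Corollary~\ref{cor:CHM} and Proposition~\ref{prop:critical}}\label{sec:rest}

\begin{proof}[Proof of Corollary~\ref{cor:CHM}]
The fields $a$ and $F$ are regular, and Assumption~\ref{ass:basic} holds by continuity of the coefficients and because $xg(x)\to\infty$.

(i) Put $v=c\vee1$ and $m=L\wedge cL\wedge M$, so that $cL\ge vm$. Choose $g_0,x_1>0$ with $g(x)\ge g_0x^q$ for $x\ge x_1$. For $|y|>x_1/m_t$,
\[
ya_t(y)\ge g_0c_tL_tM_t^q|y|^{1+q}\ge g_0v_t(m_t|y|)^{1+q}.
\]
Thus Assumption~\ref{ass:growth} holds with $R=1\vee(C/m)$ for a constant $C$. Condition \eqref{eq:F} holds with $h^0=C_f|H|$, $h=1+C_f|H||K|^r$, $\xi_t=1/\max_{s\le t}v_s$ and $0\le D\le\log h+\log^+\sup c$. Therefore
\[
\Xi\le C_f\int_0^T|H_t|\,dt+\sup_{t\le T}R_t^r\,\Big(1+\int_0^T\frac{b_t^2}{c_t}dt+\log^+\sup_{t\le T}c_t\Big)^\gamma\int_0^Th_t(1+\log h_t)^\gamma dt,
\]
which is finite by continuity.

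(ii) By Jensen's inequality, the last integral lies in $L^{p'}$ for every $p'\in[1,p_1)$. H\"older's inequality then gives $\Xi\in L^p$.

(iii) Necessity is clear. For sufficiency, let $\rho_t=\inf\{x>0:xL_tg(M_tx)\ge1\}\in(0,\infty)$. By monotonicity, $L_tg(M_tx)$ is at least $1/\rho_t$ for $x>\rho_t$ and at most $1/\rho_t$ for $0<x<\rho_t$. The first bound gives Assumption~\ref{ass:growth} with $q=0$, $v=c$ and $R=1\vee\rho$. The second shows that, on $[-\rho_t,\rho_t]$, the density of $\mu_t$ is at least $e^{-2}$ times its maximum. Hence $\mu_t(|y|\le\rho_t/(2e^2))\le1/2$, and so $c_tR_t^r\le C\mu_t(F_t)$. Take $h^0=h=c$, $\xi=1$ and $D=0$. Since $A$ is bounded, Lemma~\ref{lem:median} gives
\[
\Xi\le C\int_0^Tc_t\hR_t^r\,dt\le2C\int_0^Tc_tR_t^r\,dt\le C'\int_0^T\mu_t(F_t)\,dt. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:critical}]
Put $\delta=(\kappa-r-1)/3$. Let $\tau$ be the first time at which $A+\int_0^\cdot(h^0+vR^r)\,dt$ reaches a given level $n$, and set $w=\one_{[0,\tau)}\exp(-\frac{r+2}{2\delta}A)$. For $m\ge1\vee y_0$, write $Y=Y^\eps$, $u=(|Y|-m)^+$ and $m'=\kappa m/\delta$.

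The eigenvalues of the Hessian of $y\mapsto((|y|-m)^+)^{r+2}$ at $Y$ lie in $[0,(r+2)(r+1)u^r]$. Moreover, $2\eps u|b|\le\delta v+\eps^2u^2|b|^2/(\delta v)$. It\^o's formula therefore gives a local martingale $N$ such that
\[
\eps^2d(wu^{r+2})\le\frac{r+2}2\,wvu^r\Big(\kappa-2\delta-\kappa\frac u{|Y|}\one_{\{|Y|>R\}}\Big)dt+dN .
\]
The bracket never exceeds $\kappa$. If $|Y|>R\vee m'$, it is at most $-\delta$, and $u\ge|Y|/2$. Since $u_0=0$, localization of $N$ and monotone convergence give
\[
\bE\int_0^Twv|Y|^r\one_{\{|Y|>m'\}}dt\le C\,\bE\int_0^Twv\Big(R^r\one_{\{R>m\}}+|Y|^r\one_{\{m<|Y|\le m'\}}\Big)dt,
\]
where $C$ depends only on $r$ and $\kappa$. For fixed $m$, the right-hand side is bounded in $\eps$. As for \eqref{eq:UIlimit}, it follows that $\bE\int_0^Twv\,\mu_t(|y|^r)\,dt<\infty$. By Theorem~\ref{thm:bounded}, the right-hand side converges as $\eps\to0$, and by dominated convergence its limit vanishes as $m\to\infty$.

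As $w$ is bounded away from zero on $[0,\tau)$, we can now truncate $F$ at the levels $\pm(h^0+v(m')^r)$ and argue as in Section~\ref{sec:reduction}. This proves \eqref{eq:limit} in $\cS^1$ for $F\one_{[0,\tau)}$. It remains to let $n\to\infty$.
\end{proof}

\appendix
\section{Auxiliary Results}\label{app}

\subsection{Young measures}

The following facts are standard; compare \cite{Balder}. Fix a metric on the compact space $E=\bR^d\cup\{\infty\}$. For a function $G$ on $[0,T]\times\bR^d$, let $G_*(t,\cdot)$ and $G^*(t,\cdot)$ be the lower and upper semicontinuous envelopes of $G(t,\cdot)$ on $E$.

\begin{lemma}\label{lem:young}
Every sequence of measurable paths $y_n:[0,T]\to\bR^d$ has a subsequence and a probability kernel $(\nu_t)$ on $E$, called a \emph{Young limit}, such that along this subsequence
\[
\liminf_n\int_0^TG(t,y_n(t))\,dt\ge\int_0^T\nu_t\big(G_*(t,\cdot)\big)dt
\]
for every Borel function $G$ that is bounded below by an integrable function of $t$. If $|G|$ is bounded by such a function and $G_*=G^*$ $\nu_t(dy)\,dt$-a.e., then the integrals converge to the right-hand side.
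\end{lemma}

\begin{proof}
Along a subsequence, the measures $\delta_{y_n(t)}(dy)\,dt$ converge weakly on $[0,T]\times E$, and the limit disintegrates as $\nu_t(dy)\,dt$. By density, the integrals converge for every $G\in L^1([0,T];C(E))$. For general $G$, put
\[
G_j(t,y)=\inf_{z\in\bR^d}\big\{G(t,z)\wedge j+j\operatorname{dist}(y,z)\big\}.
\]
These functions are Lipschitz in $y$, and Lebesgue measurable in $t$ by the projection theorem. They belong to $L^1([0,T];C(E))$, lie below $G$ and increase to $G_*$. Monotone convergence gives the first claim. The second follows by applying the first to $G$ and $-G$.
\end{proof}

\subsection{The maximal median}

The last inequality below is a case of F.~Riesz's one-sided maximal inequality.

\begin{lemma}\label{lem:median}
The process $\hR$ is progressive, $1\le\hR_t\le\sup_{s\le t}R_s$, and $R_t\le\hR_t<\infty$ for almost every $t$. For all $r\ge0$,
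\[
\int_0^Tv_t\hR_t^r\,dt\le2\int_0^Tv_tR_t^r\,dt .
\]
\end{lemma}

\begin{proof}
For $x>0$, let $Q^x_t=\max_{s\le t}\int_s^tv_u(2\cdot\one_{\{R_u>x\}}-1)\,du$. For $t>0$, $\hR_t$ is the infimum of the rational $x$ with $Q^x_t=0$. This gives progressivity and the first two bounds. By Lebesgue's differentiation theorem, $R\le x$ almost everywhere on $\{Q^x=0\}$, so $R\le\hR$ almost everywhere.

The function $Q^x$ is absolutely continuous, with derivative $v(2\cdot\one_{\{R>x\}}-1)\one_{\{Q^x>0\}}$ almost everywhere. Since $Q^x_T\ge0=Q^x_0$ and $Q^x_t>0$ whenever $t>0$ and $\hR_t>x$,
\[
\int_0^Tv_t\one_{\{\hR_t>x\}}\,dt\le2\int_0^Tv_t\one_{\{R_t>x\}}\,dt .
\]
Letting $x\to\infty$ shows that $\hR<\infty$ almost everywhere. Integrating against $rx^{r-1}dx$ gives the last claim for $r>0$, and the case $r=0$ is trivial.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Balder} E.~J. Balder. A general approach to lower semicontinuity and lower closure in optimal control theory. \emph{SIAM J. Control Optim.}, 22:570--598, 1984.

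\bibitem{BCE} E.~Bayraktar, T.~Cay\'e, and I.~Ekren. Asymptotics for small nonlinear price impact: a PDE approach to the multidimensional case. \emph{Math. Finance}, 31, 2021. arXiv:1811.06650.

\bibitem{BKRS} V.~I. Bogachev, N.~V. Krylov, M.~R\"ockner, and S.~V. Shaposhnikov. \emph{Fokker--Planck--Kolmogorov Equations}. American Mathematical Society, 2015.

\bibitem{CRT} J.~Cai, M.~Rosenbaum, and P.~Tankov. Asymptotic optimal tracking: feedback strategies. \emph{Stochastics}, 89, 2017. arXiv:1603.09472.

\bibitem{CHM} T.~Cay\'e, M.~Herdegen, and J.~Muhle-Karbe. Scaling limits of processes with fast nonlinear mean reversion. \emph{Stochastic Process. Appl.}, 130, 2020. arXiv:1710.11202.

\bibitem{CHM2} T.~Cay\'e, M.~Herdegen, and J.~Muhle-Karbe. Trading with small nonlinear price impact. \emph{Ann. Appl. Probab.}, 30(2):706--746, 2020.

\bibitem{GW} P.~Guasoni and M.~H. Weber. Nonlinear price impact and portfolio choice. \emph{Math. Finance}, 30(2):341--376, 2020.

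\bibitem{Kurtz} T.~G. Kurtz. Averaging for martingale problems and stochastic approximation. In \emph{Applied Stochastic Analysis}, Lecture Notes in Control and Information Sciences 177, pages 186--209. Springer, 1992.

\bibitem{NV} M.~Nutz and M.~Voss. The convergence rate of stochastic tracking with application to optimal execution. Preprint, 2026. arXiv:2608.29468.

\bibitem{PV} E.~Pardoux and A.~Yu. Veretennikov. On Poisson equation and diffusion approximation 2. \emph{Ann. Probab.}, 31(3):1166--1192, 2003.

\bibitem{PR} C.~Pr\'ev\^ot and M.~R\"ockner. \emph{A Concise Course on Stochastic Partial Differential Equations}. Lecture Notes in Mathematics 1905. Springer, 2007.

\bibitem{RX} M.~R\"ockner and L.~Xie. Diffusion approximation for fully coupled stochastic differential equations. \emph{Ann. Probab.}, 49(3):1205--1236, 2021.

\bibitem{Ver} A.~Yu. Veretennikov. On polynomial mixing bounds for stochastic differential equations. \emph{Stochastic Process. Appl.}, 70:115--127, 1997.

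\bibitem{XZ} L.~Xie and X.~Zhang. Uniform-in-time diffusion approximations for multiscale stochastic systems. Preprint, 2026. arXiv:2604.00692.

\end{thebibliography}
\end{document}
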